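\documentclass[preprint,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,shuffle}
\newcommand{\A}{{\cal A}}
\newcommand{\AS}{{\cal A}_{\rm S}}
\newcommand{\M}{{\cal M}}
\newcommand{\B}{{\cal B}}
\newcommand{\Sf}{{\cal S}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{Complete tree BCJ relations, local numerators and new $1$-loop relations from soft theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the leading soft theorem, we derive the general BCJ relations among tree amplitudes of bi-adjoint scalar theory. We prove that, together with the Kleiss-Kuijf relations, they generate every relation with polynomial coefficients, at any multiplicity and any degree. Then we prove a converse: for five or more legs, any color ordered amplitudes which obey these relations and have only simple planar poles admit polynomial BCJ numerators. We also find relations among $1$-loop integrands which are not forward limits of polynomial tree relations, and a sharp bound on Adler's zero.
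\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Soft theorems fix the singular part of an amplitude when a massless external momentum becomes small \cite{Low,Weinberg}. They are also strong constraints. Under suitable assumptions on poles and mass dimension, the soft behavior determines the tree amplitudes of many theories \cite{ART,Rodina,Zhou}.

Wei and Zhou applied this idea to relations among amplitudes \cite{WZ}. From the leading soft theorem of bi-adjoint scalar (BAS) theory, they obtained the fundamental Bern-Carrasco-Johansson (BCJ) relation \cite{BCJ}, and carried it to $1$-loop by the forward limit. Their argument assumes that a relation is exact if it holds at leading order in every single soft limit. They left the general BCJ relations open, and expected that multiple soft limits would be needed.

The general BCJ relations are known by other methods \cite{BDV,Stieberger,CDF}. As long as one may divide by Mandelstam variables, their structure is also understood. The fundamental relations imply the others \cite{MDC}, and every solution has BCJ numerators built from the Kawai-Lewellen-Tye (KLT) kernel \cite{Kiermaier,BDSV}. These numerators have poles. If one insists on locality, the division is forbidden and two questions arise.

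The first is to find all relations with polynomial coefficients. Chen, Johansson, Teng and Wang studied those linear in Mandelstam variables \cite{CJTW}. They found, with checks up to nine points, that the fundamental relations do not span them, and argued that their binary BCJ relations do. They also counted the freedom at the next degree up to seven points. Polynomial relations among helicity amplitudes were computed at low multiplicity in \cite{KP}.

The second is whether the BCJ relations imply polynomial numerators; see the discussion in \cite{BD}. Such numerators are known for particular theories, including Yang-Mills (YM) theory and the non-linear Sigma model (NLSM) \cite{MSS,DT,DF}. For general higher derivative theories, one either constructs numerators \cite{CRYZ,Seeds} or solves the amplitude relations \cite{CR,Brown}, order by order. To our knowledge, the two procedures have not been proved equivalent.

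In this note we answer both questions for any number $n$ of legs, using single soft limits. The results are as follows.
\begin{enumerate}
\item A relation of degree $d$ is exact if it holds at leading soft order for $2d+1$ legs, provided $n\geq 2d+3$. Neither number can be lowered. In particular, the assumption of \cite{WZ} needs a bound on the degree.
\item The general BCJ relations follow from this criterion. With the Kleiss-Kuijf (KK) relations, they generate all polynomial relations among tree BAS amplitudes.
\item For $n\geq5$, every solution of the KK and BCJ relations with only simple planar poles has polynomial BCJ numerators. This fails for $n=4$.
\item At $1$-loop, up to scaleless terms, there are further relations beyond the forward limits of polynomial tree relations.
\item The soft behavior of any solution in item 3 obeys a sharp bound, saturated by the NLSM.
\end{enumerate}
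Results 2 and 3 are the main ones. Throughout, the space-time dimension is large enough that no Gram determinant vanishes.

Section \ref{sec-BAS} collects the background on BAS amplitudes and their soft behavior. Section \ref{sec-tree} derives the general BCJ relations and proves their completeness. Section \ref{sec-num} constructs local numerators. Section \ref{sec-loop} treats $1$-loop integrands, and section \ref{sec-Adler} treats Adler's zero. Section \ref{sec-sum} is a summary.

\section{Tree BAS amplitudes}
\label{sec-BAS}

In subsection \ref{sub-BAS}, we fix the notation and state the two known formulas for BAS amplitudes on which we rely. In subsection \ref{sub-soft}, we describe the leading soft term of an arbitrary polynomial combination of them.

\subsection{Polynomial combinations of BAS amplitudes}
\label{sub-BAS}

Let $s_{ij}=2k_i\cdot k_j$, and let $s_I$ be the sum of $s_{ij}$ over pairs $i<j$ in $I$. After eliminating $k_n$, the only constraint is
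\begin{equation}
\sum_{1\leq i<j\leq n-1}s_{ij}=0\,. \label{cons}
\end{equation}
We write $R_n$ for the ring of complex polynomials in the $n(n-3)/2$ independent variables. A channel is an $s_I$ with $2\leq|I|\leq n-2$. Complementary sets give the same channel, and different channels are not proportional. A channel is planar for a cyclic ordering $\sigma$ if $I$ is consecutive in $\sigma$.

The double color ordered BAS amplitude is
\begin{equation}
\AS(\alpha|\sigma)=\sum_\Gamma\frac{\eta_\Gamma(\alpha)\,\eta_\Gamma(\sigma)}{D_\Gamma}\,. \label{bas}
\end{equation}
Here $\Gamma$ runs over cubic trees, each with a fixed orientation of its vertices, and $D_\Gamma$ is the product of the channels of $\Gamma$. The number $\eta_\Gamma(\alpha)$ vanishes unless $\Gamma$ is planar for $\alpha$. In that case it has a factor $-1$ for each vertex reversed in the planar drawing. The amplitude is symmetric in its two orderings. In each of them it obeys the KK relations \cite{KK}, which reduce all orderings to those of the form $(1,\alpha,n)$ with constant coefficients.

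By a {\it combination} we mean a formal sum $c=\sum_\alpha c_\alpha\,(1,\alpha,n)$ with $c_\alpha\in R_n$. Its degree is that of the $c_\alpha$, and its value is the collection of functions
\begin{equation}
\A[c](\sigma)=\sum_\alpha c_\alpha\,\AS(1,\alpha,n|\sigma)\,.
\end{equation}
We call $c$ a {\it relation} if $\A[c](\sigma)=0$ for all $\sigma$.

Let $\M_n$ be the $R_n$-module of all values $\A[c]$, graded by the degree of $c$. By the KK relations, it does not depend on which legs are called $1$ and $n$. The polynomials $N_\Gamma=\sum_\alpha c_\alpha\,\eta_\Gamma(1,\alpha,n)$ form the general polynomial solution of the antisymmetry and Jacobi identities \cite{DDM}. Hence $\M_n$ is exactly the set of amplitudes with polynomial BCJ numerators.

For distinct points $z_a$, write $z_{ab}=z_a-z_b$ and
\begin{equation}
Z(a_1,\cdots,a_m)=\frac{1}{z_{a_1a_2}\cdots z_{a_{m-1}a_m}}\,,\qquad Z[c]=\sum_\alpha c_\alpha\,Z(1,\alpha)\,.
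\end{equation}
In the gauge $z_n=\infty$, the scattering equations are
\begin{equation}
E_i=\sum_{j\neq i,n}\frac{s_{ij}}{z_{ij}}=0\,,\qquad i=2,\cdots,n-1\,. \label{se}
\end{equation}
We use the following two results of Cachazo, He and Yuan (CHY) \cite{CHY}; see \cite{DG,Mizera,FMM} for proofs.
\begin{itemize}
\item For generic $s_{ij}$, the equations \eqref{se} have $(n-3)!$ solutions up to affine maps of $z$. The amplitude $\AS(1,\alpha,n|1,\beta,n)$ is the sum of $Z(1,\alpha)Z(1,\beta)$ over these solutions, with nonzero weights independent of $\alpha$ and $\beta$.
\item For any three legs $u,v,w$, the $(n-3)!\times(n-3)!$ matrix $\AS(w,\gamma,v,u|w,\beta,u,v)$ is invertible. Its inverse is, up to sign, the KLT kernel, whose entries are polynomials.
\end{itemize}

These facts give a convenient test for relations. For fixed $z$, we solve \eqref{se} by
\begin{equation}
s_{1i}=-z_{i1}\sum_{j\neq1,i,n}\frac{s_{ij}}{z_{ij}}\,. \label{subs}
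\end{equation}
The constraint \eqref{cons} then holds automatically, since its l.h.s equals $\sum_i z_{i1}E_i$. Thus the $s_{ij}$ with $2\leq i<j\leq n-1$ are unconstrained, and we call them the {\it free variables}. Let $F[c]$ be $Z[c]$ after the substitution \eqref{subs}. It is a polynomial in the free variables, with coefficients rational in $z$.

By the second fact, the BAS matrix has rank at least $(n-3)!$. By the first, the vectors $\big(Z(1,\beta)\big)_\beta$ belonging to different solutions must then be independent. So $c$ is a relation if and only if $Z[c]$ vanishes on every solution for generic $s_{ij}$. Such solutions fill a nonempty Zariski open subset of the space of the $z_a$ and the free variables, and this subset is dense. Therefore
\begin{equation}
\A[c]=0\quad\Longleftrightarrow\quad F[c]=0\,. \label{test}
\end{equation}
For $n=3$ this is trivially true.

\subsection{Leading soft behavior of combinations}
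\label{sub-soft}

Let $n\geq4$, and fix a leg $i\neq1,n$; the legs $1$ and $n$ are treated by relabeling. Use \eqref{cons} to eliminate one variable which does not carry the label $i$. The remaining ones are the $n-2$ {\it soft variables} $x_j=s_{ij}$ with $j\neq i,n$, and the {\it hard variables}, which parametrize $(n-1)$-point kinematics. Thus
\begin{equation}
R_n=R_{n-1}\otimes S\,,\qquad S=\mathbb{C}[x_j:\,j\neq i,n]\,.
\end{equation}
All tensor products are over $\mathbb{C}$. We also set $x_n=s_{in}=-\sum_{j\neq i,n}x_j$.

The soft limit is $x_j\to\tau x_j$ with $\tau\to0$. Eliminating a different variable shifts the hard variables by ${\cal O}(\tau)$, which does not affect leading terms. We call the degree in the $x_j$ the soft degree, and write $c^{(p)}$ for the part of $c$ with soft degree $p$.

Only the channels $s_{ij}$ vanish in this limit, and a cubic tree contains at most one of them. Hence \eqref{bas} gives the soft theorem used in \cite{WZ},
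\begin{equation}
\AS(\alpha|\sigma)=\frac1\tau\sum_{j\neq i}\frac{\delta^\alpha_{ij}\,\delta^\sigma_{ij}}{x_j}\,\AS(\alpha\setminus i|\sigma\setminus i)+{\cal O}(\tau^0)\,. \label{soft}
\end{equation}
The symbol $\delta^\sigma_{ij}$ is $1$ if $j$ directly follows $i$ in $\sigma$, is $-1$ if $j$ directly precedes $i$, and is $0$ otherwise. It obeys $\sum_j\delta^\sigma_{ij}=0$. For $n=4$, the formula \eqref{soft} has no remainder.

Define $R_n$-linear maps $\rho_j$ which remove the leg $i$,
\begin{equation}
\rho_j\,(1,\alpha,n)=\delta^{(1,\alpha,n)}_{ij}\,(1,\alpha\setminus i,n)\,,\qquad\sum_{j\neq i}\rho_j=0\,.
\end{equation}
For a fixed order of the other legs, $\rho_jc$ is the coefficient with $i$ just before $j$, minus the coefficient with $i$ just after $j$. This system is triangular. So the $n-2$ objects $\rho_jc$ with $j\neq i,n$ determine $c$, and can be prescribed freely.

If $c$ has no part of soft degree below $p$, then \eqref{soft} gives
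\begin{equation}
\A[c]=\tau^{p-1}\,\Sf[c^{(p)}]+{\cal O}(\tau^p)\,,\qquad
\Sf[c](\sigma)\equiv\sum_{j\neq i}\frac{\delta^\sigma_{ij}}{x_j}\,\A[\rho_jc](\sigma\setminus i)\,. \label{softc}
\end{equation}

We now find the kernel of $\Sf$. Put $a_j=\A[\rho_jc]\in\M_{n-1}\otimes S$. If $i$ sits between $u$ and $v$ in $\sigma$, then $\Sf[c](\sigma)$ is $a_v/x_v-a_u/x_u$ evaluated on $\sigma\setminus i$. Moving $i$ through all positions, we see that $\Sf[c]=0$ if and only if $a_j/x_j$ is independent of $j$.

The condition for $j=n$ follows from the others, since the $a_j$ and the $x_j$ both sum to zero. For distinct $j,k\neq i,n$, expand $x_ka_j=x_ja_k$ in a $\mathbb{C}$-basis of $\M_{n-1}$. This shows that $x_j$ divides every coefficient of $a_j$. Consequently,
\begin{equation}
\Sf[c]=0\quad\Longleftrightarrow\quad\A[\rho_jc]=x_j\,a\ \ \text{for all }j\neq i,n\text{ and some }a\in\M_{n-1}\otimes S\,. \label{ker}
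\end{equation}
Since the $\rho_jc$ are arbitrary, we obtain an isomorphism of $R_n$-modules,
\begin{equation}
{\rm Im}\,\Sf\cong\M_{n-1}\otimes T\,,\qquad T=S^{n-2}/S\vec x\,, \label{im}
\end{equation}
where $\vec x$ is the vector of soft variables.

\section{General BCJ relations at tree level}
\label{sec-tree}

In subsection \ref{sub-crit}, we determine when leading soft limits suffice to prove a relation. In subsection \ref{sub-deri}, we use this to derive the general BCJ relations. In subsection \ref{sub-comp}, we show that they generate all polynomial relations.

\subsection{Soft criterion}
\label{sub-crit}

Suppose that $\A[c]$ has no $\tau^{-1}$ term when the leg $i$ is soft, so that $\Sf[c^{(0)}]=0$. Since $c^{(0)}$ does not depend on the soft variables, \eqref{ker} forces $\A[\rho_jc^{(0)}]=0$ for all $j$. By \eqref{test} at $n-1$ points, $F[\rho_jc^{(0)}]=0$.

Partial fractions in $z_i$ give
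\begin{equation}
Z[c]=\sum_{j\neq i,n}\frac{Z[\rho_jc]}{z_{ij}}\,.
\end{equation}
Now set to zero all free variables carrying the label $i$. Then \eqref{subs} gives $s_{1i}=0$, and for the other legs it becomes the $(n-1)$-point substitution. So $F[c]$ reduces to $\sum_jF[\rho_jc^{(0)}]/z_{ij}=0$. In other words, every monomial of $F[c]$ carries the label $i$.

A monomial of degree at most $d$ carries at most $2d$ labels. If $2d+1\leq n-2$, any $2d+1$ legs can be relabeled to lie in $\{2,\cdots,n-1\}$. If all of them have no $\tau^{-1}$ term, then $F[c]=0$, and \eqref{test} gives the following.

\result{1}{Let $c$ have degree at most $d$, and let $n\geq\max(4,2d+3)$. If the $\tau^{-1}$ term of $\A[c]$ vanishes for $2d+1$ different soft legs, then $\A[c]=0$.}

Counting labels in this way is familiar from \cite{ART,Rodina}. There the difficulty lies in cancellations due to poles and momentum conservation, and both are absent from $F[c]$.

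Both numbers in Result 1 are optimal for $d\geq1$. First, the function $s_{12}s_{34}\cdots s_{(2d-1)(2d)}\,\AS(\alpha|\sigma)$ has no $\tau^{-1}$ term for $2d$ legs.

Second, for $n=2d+2$ even all $n$ legs are not enough. Consider the coefficient of $(\epsilon_1\cdot\epsilon_2)\cdots(\epsilon_{n-1}\cdot\epsilon_n)$ in the YM amplitude. This is the nonzero amplitude for $n/2$ pairs of scalars in dimensionally reduced YM theory. It equals $\A[c]$ with $c$ of degree $d$, because YM theory has polynomial BCJ numerators of degree $n-2$ in momenta \cite{DT}. It has no $\tau^{-1}$ term for any leg, because each term of the leading soft gluon factor contains some $\epsilon_i\cdot k_j$.

\subsection{Derivation}
\label{sub-deri}

Split $\{2,\cdots,n-1\}$ into two ordered sets $P$ and $Q$, and define
\begin{equation}
B(P,Q)=\sum_{\alpha\in P\shuffle Q}\Big(\sum_{q\in Q}2k_q\cdot X_q\Big)\,(1,\alpha,n)\,. \label{bcj}
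\end{equation}
The shuffle $P\shuffle Q$ consists of all orderings which preserve those of $P$ and $Q$, and $X_q$ is the total momentum to the left of $q$ in $(1,\alpha,n)$. The general BCJ relations state that $\A[B(P,Q)]=0$. Note that $B(P,Q)=0$ if $Q$ is empty, and also, by \eqref{cons}, if $P$ is empty.

We need two identities. For $Q=\{i\}$, which is the fundamental case, the coefficient increases by $x_j$ when $i$ moves past $j$. Hence
\begin{equation}
\rho_j\,B(P,\{i\})=-x_j\,(1,P,n)\,. \label{id1}
\end{equation}

For general $P$ and $Q$, the leg $i$ lies in one of the sequences $(1,P,n)$ and $(1,Q,n)$. Let $u$ and $v$ be its left and right neighbors there. Once the order of the other legs is fixed in \eqref{bcj}, the leg $i$ runs over all positions between $u$ and $v$. At soft degree zero the coefficient does not depend on this position, so the sum of the $\delta_{ij}$ telescopes:
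\begin{equation}
\rho_v\,B(P,Q)^{(0)}=-\rho_u\,B(P,Q)^{(0)}=B(P\setminus i,Q\setminus i)\,, \label{id2}
\end{equation}
and all other $\rho_j$ give zero.

For $n=4$, only the fundamental case is nontrivial. The soft theorem is then exact, and \eqref{id1} reduces the relation to $\sum_j\delta^\sigma_{ij}=0$, as in \cite{WZ}. For $n\geq5$, assume the relations at $n-1$ points. By \eqref{id2}, $\A[B(P,Q)]$ has no $\tau^{-1}$ term for the three legs $2,3,4$. Result 1 with $d=1$ then gives
\begin{equation}
\A[B(P,Q)]=0\,.
\end{equation}
Thus single soft limits suffice for the general BCJ relations.

\subsection{Completeness}
\label{sub-comp}

Let $G_n$ be the set of sums of the $B(P,Q)$ with coefficients in $R_n$. We prove by induction that every relation lies in $G_n$. For $n=3$ there are no nonzero relations. Assume the claim at $n-1$ points, and fix a soft leg $i$.

We first show that the kernel of $\Sf$ can be lifted to exact relations. Let $c$ be homogeneous of degree $d$, with no part of soft degree below $p$, and suppose $\Sf[c^{(p)}]=0$. Writing $a=\A[c']$ in \eqref{ker} and using the induction hypothesis, we have
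\begin{equation}
\rho_j\,c^{(p)}=x_j\sum_Pc'_P\,(1,P,n)+\sum_{P',Q'}g_{j,P',Q'}\,B(P',Q')\,,\qquad j\neq i,n\,. \label{dec}
\end{equation}
Here the $B(P',Q')$ are $(n-1)$-point relations. The polynomials $c'_P$ and $g_{j,P',Q'}$ can be taken homogeneous of degree $d-1$, with soft degrees $p-1$ and $p$ respectively.

For each $j\neq i,n$, choose one of the sequences $(1,P')$ and $(1,Q')$ which contains $j$. Insert $i$ into it at every position to the right of $j$, and let $B_j(P',Q')$ be the sum of the resulting $n$-point relations. The contributions \eqref{id2} telescope once more. For $k\neq i,n$, we find that $\rho_kB_j(P',Q')^{(0)}$ equals $-B(P',Q')$ if $k=j$, and vanishes otherwise. Now put
\begin{equation}
b=-\sum_Pc'_P\,B(P,\{i\})-\sum_{j,P',Q'}g_{j,P',Q'}\,B_j(P',Q')\ \in\ G_n\,.
\end{equation}
This has degree $d$ and no part of soft degree below $p$. By \eqref{id1} and \eqref{dec}, $\rho_jb^{(p)}=\rho_jc^{(p)}$ for all $j\neq i,n$, so $b^{(p)}=c^{(p)}$. Therefore $c-b$ has the same value as $c$, and starts at soft degree at least $p+1$.

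If $c$ is a homogeneous relation, then \eqref{softc} guarantees $\Sf[c^{(p)}]=0$ at each stage, so the subtraction can be repeated. The soft degree cannot exceed $d$. Hence nothing is left after at most $d+1$ steps, and $c\in G_n$. The homogeneous parts of any relation are relations, so the induction is complete.

If instead $\A[c]\neq0$, the subtraction must stop at some $p\leq d$ with $\Sf[c^{(p)}]\neq0$. This gives a statement which we will use repeatedly:
\begin{quote}
$(*)$ Every nonzero $A\in\M_n$ of degree $d$ has leading soft order $\tau^{p-1}$ for some $0\leq p\leq d$. It can be written as $\A[c]$ with $c$ starting at soft degree $p$, and its leading term is $\Sf[c^{(p)}]$.
\end{quote}

Filter the degree $d$ part of $\M_n$ by the order in $\tau$. By $(*)$, it has the same dimension as the degree $d$ part of ${\rm Im}\,\Sf$. The generating function for the dimensions of $T$ is $(n-2-t)/(1-t)^{n-2}$, so \eqref{im} gives a recursion in $n$. We arrive at our first main result.

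\result{2}{Every relation with polynomial coefficients among the amplitudes $\AS(1,\alpha,n|\sigma)$, valid for all $\sigma$, is a polynomial combination of the general BCJ relations \eqref{bcj}. The number $h_{n,d}$ of independent amplitudes with BCJ numerators of degree $d$ is given by}
\begin{equation}
\sum_{d\geq0}h_{n,d}\,t^d=\frac{(2-t)(3-t)\cdots(n-2-t)}{(1-t)^{n(n-3)/2}}\,. \label{hilb}
\end{equation}

For example, there are $(n-2)!\sum_{j=2}^{n-2}1/j$ independent linear relations, which gives $1,5,26,154$ for $n=4,5,6,7$. This is the degree studied in \cite{CJTW}, where it describes the freedom in local NMHV numerators. Applied to the coefficient of each independent monomial in $\epsilon_i\cdot\epsilon_j$ and $\epsilon_i\cdot k_j$, Result 2 gives that freedom in every N$^k$MHV sector.

The series \eqref{hilb} also counts logarithmic top forms on the moduli space modulo the scattering equations, by the exactness of the Aomoto complex \cite{EPY}. That fact alone does not exclude further polynomial relations among amplitudes.

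\section{Local numerators from BCJ relations}
\label{sec-num}

In this section we start from the relations rather than from the BAS amplitudes. Let $\B_n$ be the $R_n$-module of all collections $A=\{A(\sigma)\}$ of rational functions of the $s_{ij}$, one for each cyclic ordering, such that:
\begin{itemize}
\item $A$ obeys the KK relations and the general BCJ relations;\footnote{Since rational functions are allowed here, one may equivalently impose the fundamental BCJ relations for all labelings \cite{MDC}.}
\item $A(\sigma)$, multiplied by the product of all channels planar for $\sigma$, is a polynomial.
\end{itemize}
We assume neither factorization nor relabeling symmetry. We also allow simultaneous poles which do not fit into one diagram.

Clearly $\M_n\subset\B_n$, and we will prove equality for $n\geq5$. In subsection \ref{sub-klt}, we locate the poles of the numerators given by the KLT kernel. In subsection \ref{sub-rem}, we remove them with the soft theorem.

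\subsection{Numerators from the KLT kernel}
\label{sub-klt}

We begin with four points. If $A(1,2,3,4)=N/(s_{12}s_{23})$, the relations give $A(1,3,2,4)=N/(s_{13}s_{23})$ and $A(1,2,4,3)=N/(s_{12}s_{13})$. Any polynomial $N$ is allowed. The two BAS amplitudes of the KK basis correspond to $N=-s_{13}$ and $N=-s_{12}$. Hence
\begin{equation}
\B_4/\M_4\cong R_4/(s_{12},s_{13})=\mathbb{C}\,, \label{four}
\end{equation}
and the solution $N=1$ has no polynomial numerators.

Now let $n\geq5$ and $A\in\B_n$. By Result 2, the $B(P,Q)$ span the kernel of the symmetric matrix $\AS(1,\alpha,n|1,\beta,n)$ over the rational functions. Since $A$ is orthogonal to this kernel, it is a combination of BAS amplitudes with rational coefficients. The matrix has rank $(n-3)!$, so for any three legs $u,v,w$,
\begin{equation}
A(\sigma)=\sum_{\beta,\gamma}A(w,\beta,u,v)\,K[\beta|\gamma]\,\AS(w,\gamma,v,u|\sigma)\,, \label{klt}
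\end{equation}
where $K$ is the polynomial inverse matrix of subsection \ref{sub-BAS}. This is the construction of \cite{Kiermaier,BDSV}.

Let $f_{uvw}$ be the product of those channels which are planar for at least one ordering $(w,\beta,u,v)$. Let $J\subset R_n$ be the ideal generated by all the $f_{uvw}$. Then \eqref{klt} shows that
\begin{equation}
J\,\B_n\subset\M_n\,. \label{JB}
\end{equation}

No channel divides all the $f_{uvw}$. Indeed, given $I$, choose $u,w\in I$ and $v\notin I$. In $(w,\beta,u,v)$ both neighbors of $v$ lie in $I$. The complement of $I$ contains $v$ and at least one more leg, so it is not consecutive. Thus the zero set of $J$ has codimension at least two.

For $n=5$, the codimension is at least three. Let $y,y'$ be the legs other than $u,v,w$. Then $f_{uvw}$ omits $s_{uw}$, $s_{vy}$ and $s_{vy'}$. Any two of the ten channels $s_{jk}$ are therefore omitted by some $f_{uvw}$, whether or not they share a label. So at least three different channels vanish at each zero of $J$.

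These three channels are linearly independent. To see this, note that every linear identity among the channels has the form $\sum_{j<k}(\lambda_j+\lambda_k)s_{jk}=0$. If it involves at most three channels, then $\lambda_j+\lambda_k=0$ for at least seven pairs. A graph with seven edges on five vertices is connected and has an odd cycle, which forces all $\lambda_j$ to vanish.

\subsection{Removing the poles}
\label{sub-rem}

We use induction on $n\geq5$. The conditions defining $\B_n$ are homogeneous, so it suffices to treat a nonzero homogeneous $A\in\B_n$. Fix a soft leg, and let $\hat A$ be the coefficient of the lowest power of $\tau$ in the collection $A$. The key step is to show that $\hat A\in{\rm Im}\,\Sf$.

Let $\hat J$ be the ideal spanned by the leading soft terms $\hat f$ of homogeneous elements $f\in J$. In each degree, $\hat J$ and $J$ have the same dimension. Hence their zero sets have the same codimension \cite{Eisenbud}, and the elements of $\hat J$ have no common factor. The leading term of $fA$ is $\hat f\hat A$. So \eqref{JB}, $(*)$ and \eqref{im} give
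\begin{equation}
\hat J\,\hat A\ \subset\ {\rm Im}\,\Sf\ \cong\ \M_{n-1}\otimes T\ \subset\ \B_{n-1}\otimes T\,. \label{incl}
\end{equation}

We claim that $\B_{n-1}\otimes T$ is the set of {\it all} polynomial solutions of a homogeneous linear system with coefficients in $R_n$.
\begin{itemize}
\item For $\B_{n-1}$, take as unknowns the numerators of the $A(\sigma)$ over the products of planar channels. The equations are the KK and BCJ relations with denominators cleared.
\item For $T$, the Koszul complex of the variables $x_j$ is exact at $\Lambda^1$ and $\Lambda^2$, because $n-2\geq3$ \cite{Eisenbud}. Thus $\vec y\mapsto\vec x\wedge\vec y$ identifies $T$ with the polynomial solutions of $\vec x\wedge\omega=0$ in $\Lambda^2S^{n-2}$.
\item The two systems involve disjoint sets of variables. Imposing both on the tensor product of the two free modules gives $\B_{n-1}\otimes T$.
\end{itemize}

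Extend these identifications linearly to rational coefficients. By \eqref{incl}, $\hat A$ becomes a rational solution of this system, and each component becomes a polynomial when multiplied by any element of $\hat J$. The reduced denominator of a component therefore divides every element of $\hat J$, so it is constant. Hence
\begin{equation}
\hat A\in\B_{n-1}\otimes T\,.
\end{equation}
For $n\geq6$, the induction hypothesis $\B_{n-1}=\M_{n-1}$ now gives $\hat A\in{\rm Im}\,\Sf$.

For $n=5$, consider the class of $\hat A$ in $(\B_4/\M_4)\otimes T$. By \eqref{four}, this quotient is $T$, with the two hard variables acting as zero. By \eqref{incl}, the class is annihilated by $\hat J$. The zero set of $\hat J$ has codimension at least three, so some element of $\hat J$ remains nonzero when the two hard variables are set to zero. Since $T$ is a submodule of a free $S$-module, this element acts injectively on it. The class therefore vanishes, and again $\hat A\in{\rm Im}\,\Sf$.

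We can now write $\hat A=\Sf[c]$, with $c$ homogeneous in both degree and soft degree. The difference $A-\A[c]$ lies in $\B_n$, has the same degree as $A$, and starts at a higher power of $\tau$. Repeat this subtraction.

To see that it terminates, fix a generator $f$ of $J$. For every nonzero remainder $A'$, the product $fA'$ is a nonzero element of $\M_n$ of a fixed degree. By $(*)$, its order in $\tau$ is bounded above, and so is that of $A'$. The remainder thus vanishes after finitely many steps. This proves our second main result.

\result{3}{For $n\geq5$ one has $\B_n=\M_n$. That is, every solution of the KK and BCJ relations with at most simple poles in planar channels, and no other poles, can be written as}
\begin{equation}
A(\sigma)=\sum_\Gamma\frac{\eta_\Gamma(\sigma)\,N_\Gamma}{D_\Gamma}\,,
\end{equation}
{\it with polynomials $N_\Gamma$ obeying the antisymmetry and Jacobi identities. The number of independent solutions of degree $d-n+3$ in the $s_{ij}$ is the coefficient $h_{n,d}$ in \eqref{hilb}.}
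\medskip

The result extends to amplitudes which are polynomial in $\epsilon_i\cdot\epsilon_j$ and $\epsilon_i\cdot k_j$, by applying it to the coefficient of each independent monomial. It also applies order by order in a derivative expansion. If $A$ is covariant under relabeling, averaging over permutations makes the numerators covariant as well.

Two consequences are worth recording. First, for $n\geq5$ the relations force the poles to fit into cubic diagrams, at every mass dimension. A comparable emergence of locality, from hidden zeros and for the ${\rm Tr}(\phi^3)$ amplitude, was proved in \cite{RSN}. Second, by \eqref{klt}, the KLT product of any two elements of $\B_n$ equals $\sum_\Gamma N_\Gamma\tilde N_\Gamma/D_\Gamma$. It is therefore always local.

\section{Relations at $1$-loop level}
\label{sec-loop}

BCJ relations among loop integrands were given with quadratic propagators in \cite{BI,DL,TV}, and with linear propagators in \cite{HS,HSZ}. We work with linear propagators, as in \cite{WZ}. In subsection \ref{sub-fwd}, we take the forward limit of an arbitrary tree relation, keeping track of the singular diagrams. In subsection \ref{sub-new}, we give relations which do not arise in this way.

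\subsection{Forward limit of tree relations}
\label{sub-fwd}

Let $H=\{1,\cdots,n\}$ with $n\geq4$. Add two legs $\pm$ with $k_\pm^2=\ell^2$, which now play the role of the first and last legs. The inverse propagators on the line from $+$ to $-$ are
\begin{equation}
(k_++k_I)^2-\ell^2=s_{+I}\,,\qquad k_I=\sum_{r\in I}k_r\,,\qquad I\subset H\,.
\end{equation}
Momentum conservation again takes the form \eqref{cons}. So the amplitude is the same rational function of the same variables as the massless $(n+2)$-point one, and all previous results apply to it.

In the forward limit $k_\pm=\pm\ell$, the channels which vanish are $s_H$ and $s_{H\setminus r}$ for $r\in H$. The diagrams containing them are tadpoles and bubbles on external legs. Following \cite{HY}, we discard them. The partial integrand ${\bf I}_{\rm S}(+,\alpha,-|\sigma)$ is $1/\ell^2$ times the sum of the remaining diagrams of $\AS(+,\alpha,-|\sigma)$.

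We write ${\bf I}\simeq0$ if, as a function of $\ell$, the product $\ell^2\,{\bf I}$ is a polynomial divided by a product of factors $\ell\cdot k_r$. Such an integrand is a sum of terms homogeneous in $\ell$. These are scaleless, and integrate to zero in dimensional regularization.

Suppose that a tree level value $\A[c]$ has no pole in $s_{+I}$ for $2\leq|I|\leq n-2$. The discarded diagrams contain $s_{+I}$ only for $|I|=1$ or $n-1$. Hence the sum of the remaining diagrams has no pole with $2\leq|I|\leq n-2$ either. In the forward limit, its denominator consists of nonzero $\ell$-independent channels, together with $s_{+r}=2\ell\cdot k_r$ and $s_{+(H\setminus r)}=-2\ell\cdot k_r$. Therefore
\begin{equation}
\sum_\alpha c_\alpha\,{\bf I}_{\rm S}(+,\alpha,-|\sigma)\simeq0\,. \label{loop}
\end{equation}
In particular, \eqref{loop} holds for every tree relation. For $c=B(P,\{i\})$, it is the relation among partial integrands of \cite{HS,WZ}.

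\subsection{Relations beyond the forward limit}
\label{sub-new}

The argument for \eqref{loop} does not require $\A[c]$ to vanish. Consider
\begin{equation}
U=\sum_{r=1}^{n-1}(-1)^{r-1}\,s_{+r}\,\big(+,r,\{r-1,\cdots,1\}\shuffle\{r+1,\cdots,n-1\},n,-\big)\,, \label{U}
\end{equation}
where the sum over shuffles is understood. At tree level, sums of this type appear in the expansion of double trace amplitudes \cite{Schlotterer}. We will need the standard shuffle identity
\begin{equation}
\sum_{\alpha\in P\shuffle Q}Z(r,\alpha)=Z(r,P)\,Z(r,Q)\,. \label{shuf}
\end{equation}

Let $2\leq|I|\leq n-2$. An ordering $(+,\alpha,-)$ contributes to the pole $s_{+I}$ only if $\alpha$ begins with the elements of $I$. In \eqref{U}, this requires $I$ to be an interval $\{p,\cdots,q\}$ with $p\leq r\leq q\leq n-1$.

The residue is zero unless the channel is also planar for $\sigma$, and then it factorizes. The right factor is a sum over $\{p-1,\cdots,1\}\shuffle\{q+1,\cdots,n-1\}$, and is independent of $r$. The left factor is the value of the $(|I|+2)$-point combination
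\begin{equation}
U_I=\sum_{r=p}^q(-1)^{r-1}\,s_{+r}\,\big(+,r,\{r-1,\cdots,p\}\shuffle\{r+1,\cdots,q\},e\big)\,,
\end{equation}
where $e$ is the cut leg. By \eqref{shuf},
\begin{equation}
Z[U_I]=(-1)^{p-1}Z(p,\cdots,q)\sum_{r=p}^q\frac{s_{+r}}{z_{+r}}=(-1)^pZ(p,\cdots,q)\sum_{r=p}^qE_r\,,
\end{equation}
where the $E_r$ belong to the left amplitude. So the residue vanishes by \eqref{test}, and \eqref{loop} holds for $c=U$.

It remains to show that this relation is not inherited from tree level. Suppose that $U$ agrees with a polynomial tree relation in the forward limit. Taking the part of degree one and using Result 2, we can then write $U$ as a sum of the $B(P,Q)$ with constant coefficients and nonempty $P,Q$.

The independent variables in the forward limit are $s_{+1},\cdots,s_{+(n-1)}$ and the external Mandelstam variables. Differentiate with respect to $s_{+1}$. Then $U$ gives the single ordering $(+,1,\cdots,n,-)$, while each $B(P,Q)$ gives a constant multiple of the sum over $P\shuffle Q$. Now replace each ordering $(+,\alpha,-)$ by $Z(\alpha)$. The $1/z_r$ term of \eqref{shuf} at large $z_r$ shows that $\sum_{\alpha\in P\shuffle Q}Z(\alpha)=0$. Since $Z(1,\cdots,n)\neq0$, we have a contradiction.

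\result{4}{For $n\geq4$, every polynomial tree relation gives a $1$-loop relation \eqref{loop}. In addition,}
\begin{equation}
\sum_{r=1}^{n-1}(-1)^{r-1}(\ell\cdot k_r)\,{\bf I}_{\rm S}\big(+,r,\{r-1,\cdots,1\}\shuffle\{r+1,\cdots,n-1\},n,-\,\big|\,\sigma\big)\simeq0\,, \label{new}
\end{equation}
{\it and this is not the forward limit of any polynomial tree relation.}
\medskip

The relations \eqref{loop} and \eqref{new} survive multiplication by polynomials in $\ell$ and summation over $\sigma$. They therefore hold for any partial integrands built from polynomial BCJ numerators with the same diagrams discarded. Extra relations among partial integrands were observed for supersymmetric examples in \cite{HS}. The relation \eqref{new} needs no supersymmetry.

\section{A bound on Adler's zero}
\label{sec-Adler}

In \cite{WZ}, Adler's zero of the NLSM was explained by its known expansion into BAS amplitudes. Result 3 supplies such an expansion for every element of $\B_n$. In this section we use it to bound how soft these amplitudes can be.

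Let $n\geq5$, and let $A\in\B_n$ be nonzero and homogeneous of degree $h$ in the $s_{ij}$. Then $A=\A[c]$ with $c$ of degree $d=h+n-3$. By \eqref{test}, the polynomial $F[c]$ is nonzero and depends only on $A$.

Suppose that $A={\cal O}(\tau^{\nu_i})$ when the leg $i\in\{2,\cdots,n-1\}$ is soft. By $(*)$, we may choose $c$ to start at soft degree at least $\nu_i+1$. After the substitution \eqref{subs}, every soft variable is linear in the free variables carrying the label $i$. So each monomial of $F[c]$ carries this label at least $\nu_i+1$ times. A monomial carries $2d$ labels counted with multiplicity, hence $\sum_i(\nu_i+1)\leq2d$. This gives the following.

\result{5}{Let $n\geq5$, and let $A\in\B_n$ be nonzero of degree $h$. Then the soft orders of any $n-2$ legs satisfy}
\begin{equation}
\sum_i\nu_i\leq2h+n-4\,. \label{bound}
\end{equation}

Thus Adler's zero in $n-2$ legs already requires $h\geq1$, even when all cubic planar poles are allowed. The bound is saturated by the NLSM, with $\nu_i=1$ and $h=1$. It is also saturated by the scalar amplitudes of subsection \ref{sub-crit}, with $\nu_i=0$, and by the BAS amplitudes, with $\nu_i=-1$.

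For equal $\nu_i$, the inequality \eqref{bound} has the same form as the bound found for scalar effective theories in \cite{Periodic}. Here it follows from the BCJ relations at fixed multiplicity, without factorization.

\section{Summary}
\label{sec-sum}

In this note, we showed that the leading single soft theorem controls the polynomial structure of the BCJ relations at tree level. It yields the general relations, and shows that they generate all polynomial relations among BAS amplitudes. For $n\geq5$, it also shows that every solution with simple planar poles has polynomial BCJ numerators. We counted these solutions, bounded their soft behavior, and found an additional family of $1$-loop relations.

Several questions remain open. Our arguments assume independent Mandelstam variables, so they do not cover identities special to a fixed dimension. For odd $n$, we have not decided whether the leading soft limits of all $n$ legs suffice to prove a relation of degree $(n-1)/2$. Finally, the $1$-loop relations hold for linear propagators and up to scaleless terms, and we do not claim that they are complete. Their classification is a natural next step.

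\begin{thebibliography}{99}
\bibitem{Low} F.~E.~Low, Phys. Rev. {\bf 110}, 974 (1958).
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. {\bf 140}, B516 (1965).
\bibitem{ART} N.~Arkani-Hamed, L.~Rodina and J.~Trnka, arXiv:1612.02797.
\bibitem{Rodina} L.~Rodina, arXiv:1807.09738.
\bibitem{Zhou} K.~Zhou, arXiv:2212.12892.
\bibitem{WZ} F.-S.~Wei and K.~Zhou, arXiv:2305.04620.
\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, arXiv:0805.3993.
\bibitem{BDV} N.~E.~J.~Bjerrum-Bohr, P.~H.~Damgaard and P.~Vanhove, arXiv:0907.1425.
\bibitem{Stieberger} S.~Stieberger, arXiv:0907.2211.
\bibitem{CDF} Y.-X.~Chen, Y.-J.~Du and B.~Feng, arXiv:1101.0009.
\bibitem{MDC} Q.~Ma, Y.-J.~Du and Y.-X.~Chen, arXiv:1109.0685.
\bibitem{Kiermaier} M.~Kiermaier, talk at Amplitudes 2010, Queen Mary University of London.
\bibitem{BDSV} N.~E.~J.~Bjerrum-Bohr, P.~H.~Damgaard, T.~S{\o}ndergaard and P.~Vanhove, arXiv:1010.3933.
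\bibitem{CJTW} G.~Chen, H.~Johansson, F.~Teng and T.~Wang, arXiv:1906.10683; arXiv:2104.12726.
\bibitem{KP} D.~A.~Kosower and S.~P\"ogel, arXiv:2505.14857.
\bibitem{BD} J.~Broedel and L.~J.~Dixon, arXiv:1208.0876.
\bibitem{MSS} C.~R.~Mafra, O.~Schlotterer and S.~Stieberger, arXiv:1104.5224.
\bibitem{DT} Y.-J.~Du and F.~Teng, arXiv:1703.05717.
\bibitem{DF} Y.-J.~Du and C.-H.~Fu, arXiv:1606.05846.
\bibitem{CRYZ} J.~J.~M.~Carrasco, L.~Rodina, Z.~Yin and S.~Zekioglu, arXiv:1910.12850.
\bibitem{Seeds} Q.~Bonnefoy, G.~Durieux, C.~Grojean, C.~S.~Machado and J.~Roosmale Nepveu, arXiv:2112.11453.
\bibitem{CR} J.~J.~M.~Carrasco and L.~Rodina, arXiv:1908.08033.
\bibitem{Brown} T.~V.~Brown, K.~Kampf, U.~Oktem, S.~Paranjape and J.~Trnka, arXiv:2305.05688.
\bibitem{KK} R.~Kleiss and H.~Kuijf, Nucl. Phys. B {\bf 312}, 616 (1989).
\bibitem{DDM} V.~Del Duca, L.~J.~Dixon and F.~Maltoni, arXiv:hep-ph/9910563.
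\bibitem{CHY} F.~Cachazo, S.~He and E.~Y.~Yuan, arXiv:1306.6575; arXiv:1309.0885.
\bibitem{DG} L.~Dolan and P.~Goddard, arXiv:1311.5200.
\bibitem{Mizera} S.~Mizera, arXiv:1711.00469.
\bibitem{FMM} H.~Frost, C.~R.~Mafra and L.~Mason, arXiv:2012.00519.
\bibitem{EPY} D.~Eisenbud, S.~Popescu and S.~Yuzvinsky, Trans. Amer. Math. Soc. {\bf 355}, 4365 (2003).
\bibitem{Eisenbud} D.~Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry} (Springer, 1995), chapters 12, 15 and 17.
\bibitem{RSN} L.~Rodina, G.~Sellaroli and Y.~Ni, arXiv:2608.23008.
\bibitem{BI} R.~H.~Boels and R.~S.~Isermann, arXiv:1109.5888.
\bibitem{DL} Y.-J.~Du and H.~Luo, arXiv:1207.4549.
\bibitem{TV} P.~Tourkine and P.~Vanhove, arXiv:1608.01665.
\bibitem{HS} S.~He and O.~Schlotterer, arXiv:1612.00417.
\bibitem{HSZ} S.~He, O.~Schlotterer and Y.~Zhang, arXiv:1706.00640.
\bibitem{HY} S.~He and E.~Y.~Yuan, arXiv:1508.06027.
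\bibitem{Schlotterer} O.~Schlotterer, arXiv:1608.00130.
\bibitem{Periodic} C.~Cheung, K.~Kampf, J.~Novotny, C.-H.~Shen and J.~Trnka, arXiv:1611.03137.
\end{thebibliography}

\end{document}
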